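\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,bm,tikz-cd}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\vX}{\mathfrak{X}}
\newcommand{\Aspace}{\mathsf{A}}
\newcommand{\Vspace}{\mathsf{V}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\bT}{\bm{T}}

\begin{document}

\title[Observables and higher Courant algebroids]{Multisymplectic observables and higher Courant algebroids:\\ a short proof of the embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miti and Zambon embedded the $L_\infty$-algebra of observables of a multisymplectic manifold into the $L_\infty$-algebra of its twisted higher Courant algebroid, by explicit formulae involving the Bernoulli numbers. We give a short, direct proof of their theorem. After summing over all arities, the embedding becomes the operator $\iota/(e^\iota-1)$, where $\iota$ is the contraction with an odd vector field. The morphism equations then follow from the Cartan relations and the first two derivatives of $(e^z-1)/z$. The proof applies to all closed forms, and reduces the compatibility with gauge transformations to a one-line computation.
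\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The theorem we reprove concerns closed forms of all degrees. Its simplest instance is that of 2-forms, so we start there.

\medskip
{\bf The symplectic case.}
Let $(M,\omega)$ be symplectic, with $\iota_{v_f}\omega=-df$ and $\{f,g\}=\omega(v_f,v_g)$. The sections of $TM\oplus\RR$ carry the Lie bracket
\[
[X+f,Y+g]_\omega=[X,Y]+X(g)-Y(f)+\iota_X\iota_Y\omega ,
\]
and $f\mapsto v_f+f$ embeds the Poisson algebra into this Lie algebra. Indeed, for $X=v_f$ and $Y=v_g$ the last three terms are $\{f,g\}+\{f,g\}-\{f,g\}$.

\medskip
{\bf Main results.}
For a multisymplectic $(n{+}1)$-form $\omega$, these two Lie algebras become Rogers' $L_\infty$-algebra of observables $L_\infty(M,\omega)$ \cite{Rogers2012} and the $L_\infty$-algebra $L_\infty(E^n,\omega)$ of the higher Courant algebroid $E^n=TM\oplus\wedge^{n-1}T^*M$ \cite{Zambon2012}. We give new proofs, for every $n\ge1$, of both main results of Miti and Zambon \cite{MZ}.
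\begin{itemize}
\item[A)] There is an $L_\infty$-embedding $\psi\colon L_\infty(M,\omega)\to L_\infty(E^n,\omega)$ whose $k$-th component, for $k\geq 2$, is the Bernoulli number $B_{k-1}$ times an alternating sum of contractions (Theorem \ref{thm:embedding}).
\item[B)] Given a homotopy comoment map, $\psi$ is compatible with gauge transformations (Theorem \ref{thm:gauge}).
\end{itemize}

We evaluate all multilinear maps on a single element $X+\alpha$, where $X$ is a vector field with anticommuting coefficients and $\alpha$ is a form, and we sum over all arities. The contraction $\iota$ with $X$ is an even operator, and
\[
\psi\quad\text{becomes}\quad X+\alpha\;\longmapsto\;X+\frac{\iota}{e^\iota-1}\,\alpha .
\]
The whole hierarchy of equations in A) then reduces to the rule for commuting the de Rham differential past one power series in $\iota$. We work directly from the formulae defining the brackets, and we use nothing about the Bernoulli numbers beyond their generating series.

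\medskip
{\bf Relation to the literature.}
For $n=2$, result A) is due to Rogers \cite[Thm.~7.1]{Rogers2013}. The existence of an embedding for all $n$ was stated by Ritter and S\"amann \cite{RS}. The closed formula, its first proof and result B) are due to Miti and Zambon \cite{MZ}. They write $\psi$ as the exponential of a coderivation and compare the transported brackets with the Courant ones arity by arity. This takes a calculus of Nijenhuis--Richardson commutators, three identities for the Bernoulli numbers, and the solution of a family of overdetermined linear systems.

Fiorenza and Miti \cite{FMi} later explained the origin of the morphism by deriving it from a homotopy commutative square, through the universal property of homotopy fibres. Their approach also singles out the Cartan calculus as the relevant structure. It rests on the presentations of the two $L_\infty$-algebras as homotopy fibres, which come from \cite{FRS} and from \cite{FMa,Getzler}, and on the comparison between gauge and homotopy equivalence. The proof below needs neither this homotopy theory nor the derived bracket construction, and it uses no lemma of \cite{MZ}.

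Our tools are classical. Testing multilinear identities on one even element is the ``even rules'' principle \cite{DM}. For $L_\infty$-algebras it amounts to the language of homological vector fields \cite{Kontsevich,Voronov}, and the resulting equation is the usual transformation law of the curvature \cite[\S5.4]{RogersComplete}. The exponential of the contraction with an odd vector field is familiar from equivariant cohomology \cite{Kalkman}, and Getzler \cite{Getzler} used the Bernoulli generating series to check the Jacobi identities of his brackets. Our contribution is the observation that the brackets sum to the expressions in Proposition \ref{prop:sums}, which Lemma \ref{lem:key} relates to each other.

\medskip
{\bf Structure of the paper:}
In \S\ref{sec:background} we recall how generating functions detect $L_\infty$-morphisms, and in \S\ref{sec:two} we recall the two $L_\infty$-algebras. Results A) and B) are proved in \S\ref{sec:embedding} and \S\ref{sec:gauge}.

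\section{Background on $L_\infty$-morphisms}\label{sec:background}

\subsection{Conventions}
Our signs are those of \cite{MZ}. The d\'ecalage of a graded skew-symmetric $k$-linear map $T_k$ on a graded vector space $U$ is the graded symmetric map on $U[1]$ given by
\begin{equation}\label{eq:dec}
\bT_k(u_1,\dots,u_k)=(-1)^{\sum_i(k-i)|u_i|}\,T_k(u_1,\dots,u_k),
\end{equation}
with degrees taken in $U$. It turns an $L_\infty$-structure on $U$ into a degree $1$ map $m\colon S^{\ge1}V\to V$, where $V=U[1]$, whose associated coderivation $C_m$ squares to zero. A morphism $(V,m)\to(V',m')$ is a degree $0$ map $F\colon S^{\ge1}V\to V'$ whose associated coalgebra morphism $\mathcal F$ intertwines $C_m$ and $C_{m'}$. Equivalently, after projecting to $V'$,
\begin{equation}\label{eq:morphism}
F\circ C_m=m'\circ\mathcal F .
\end{equation}
It is an \emph{embedding} if $F_1$ is injective. All families of multilinear maps in this paper have finitely many non-zero members.

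\subsection{Generating functions}
Let $R$ be the free graded commutative $\RR$-algebra with countably many generators in each integer degree. We extend multilinear maps from $V$ to $R\otimes V$ by the Koszul rule. The \emph{generating function} of a homogeneous map $T\colon S^{\ge1}V\to V'$ is
\[
\widehat T(x)=\sum_{k\ge1}\frac1{k!}\,T_k(x,\dots,x),\qquad x\in(R\otimes V)^0 .
\]
The generating function of a skew-symmetric family means that of its d\'ecalage. The next lemma is standard.

\begin{lemma}\label{lem:criterion}
\begin{itemize}
\item[i)] $T$ is determined by $\widehat T$.
\item[ii)] Composition of morphisms corresponds to composition of generating functions.
\item[iii)] A degree $0$ map $F$ satisfies \eqref{eq:morphism} if and only if
\begin{equation}\label{eq:criterion}
\widehat F\big(x+s\,\widehat m(x)\big)=\widehat F(x)+s\,\widehat{m'}\big(\widehat F(x)\big)
\end{equation}
for all $x\in(R\otimes V)^0$ and all $s\in R$ of degree $-1$.
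\end{itemize}
\end{lemma}

\begin{proof}
Given homogeneous $v_1,\dots,v_k\in V$, choose distinct generators $t_i$ of degree $-|v_i|$. The coefficient of $t_1\cdots t_k$ in $\widehat T(\sum t_iv_i)$ is $\pm T_k(v_1,\dots,v_k)$, which proves i).

Put $T(1)=0$, $C_m(1)=0$ and $\mathcal F(1)=1$. Since $x$ is even, the definitions of $\widehat T$, $C_m$ and $\mathcal F$ read, order by order in $x$,
\[
\widehat T(x)=T(e^x),\qquad C_m(e^x)=\widehat m(x)\,e^x,\qquad \mathcal F(e^x)=e^{\widehat F(x)} .
\]
The last formula gives ii). As $s^2=0$, we have $e^{x+s\widehat m(x)}=e^x+s\,C_m(e^x)$. Thus \eqref{eq:criterion} says that $s\,(F\circ C_m-m'\circ\mathcal F)(e^x)=0$. Taking for $s$ a generator that does not occur in $x$, we obtain iii) from i).
\end{proof}

\section{The two $L_\infty$-algebras of a closed form}\label{sec:two}

Fix $n\ge1$ and a closed form $\omega\in\Omega^{n+1}(M)$. Let
\[
\Vspace=\vX(M)\oplus\bigoplus_{p=0}^{n-1}\Omega^p(M),
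\]
with vector fields in degree $0$ and $p$-forms in degree $p-n+1$. For a form $\beta$, we denote by $\delta\beta$ the differential of its component in $\Omega^{n-1}(M)$. Both $L_\infty$-algebras have the unary bracket $X+\beta\mapsto(d-\delta)\beta$. Given vector fields $X_1,X_2,\dots$, we abbreviate $\iota_j=\iota_{X_j}$ and $\cL_j=\cL_{X_j}$.

The Bernoulli numbers $B_k$ and the power series $b$ and $c$ are defined by
\begin{equation}\label{eq:bc}
b(z)=\frac z{e^z-1}=\sum_{k\ge0}B_k\frac{z^k}{k!}=1-\frac z2+z^2c(z).
\end{equation}
We have $B_2=\frac16$, and $B_k=0$ for odd $k\ge3$ because $b(z)+z/2$ is even.

\subsection{The $L_\infty$-algebra of observables}

\begin{definition}[{\cite[Thm.~5.2]{Rogers2012}, \cite[\S4]{CFRZ}}]\label{def:rogers}
The $L_\infty$-algebra $(\Aspace,\pi)$ has underlying graded space
\[
\Aspace=\{X+\beta\in\Vspace:\ \delta\beta=-\iota_X\omega\}.
\]
On elements $a_j=X_j+\beta_j$, its brackets of arity at least two are
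\begin{align*}
\pi_2(a_1,a_2)&=[X_1,X_2]-\iota_1\iota_2\,\omega,\\
\pi_k(a_1,\dots,a_k)&=(-1)^{k-1}\iota_1\cdots\iota_k\,\omega\qquad(k\ge3).
\end{align*}
\end{definition}

The form $(-1)^{k-1}\iota_1\cdots\iota_k\omega$ is usually written $\varsigma(k)\,\iota_k\cdots\iota_1\omega$, with $\varsigma(k)=-(-1)^{k(k+1)/2}$. If $\omega$ is \emph{$n$-plectic}, meaning that $v\mapsto\iota_v\omega$ is injective on $TM$, then an element of $\Aspace$ is determined by its form part. Forgetting the vector field then identifies $(\Aspace,\pi)$ with Rogers' $L_\infty(M,\omega)$.

\subsection{The higher Courant $L_\infty$-algebra}

\begin{definition}[{\cite[Prop.~8.1 and 8.4]{Zambon2012}, \cite[\S3.3]{MZ}}]\label{def:courant}
The $L_\infty$-algebra $L_\infty(E^n,\omega)$ is $(\Vspace,\mu)$, with the following brackets of arity at least two. For $e_j=X_j+\alpha_j$ of degree $0$ and $f$ of negative degree,
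\begin{align*}
\mu_2(e_1,e_2)&=[X_1,X_2]+\cL_1\alpha_2-\cL_2\alpha_1-\tfrac12d(\iota_1\alpha_2-\iota_2\alpha_1)+\iota_1\iota_2\omega,\\
\mu_2(e_1,f)&=\tfrac12\cL_1f,\\
\mu_3(e_1,e_2,e_3)&=-\tfrac13\langle\mu_2(e_1,e_2),e_3\rangle_++\text{cyclic permutations},\\
\mu_3(f,e_1,e_2)&=-\tfrac16\big(\tfrac12(\iota_1\cL_2-\iota_2\cL_1)+\iota_{[X_1,X_2]}\big)f,
\end{align*}
where $\langle e_1,e_2\rangle_+=\frac12(\iota_1\alpha_2+\iota_2\alpha_1)$. For odd $k\ge3$ and any form $\beta\in\Vspace$,
\begin{align*}
\mu_k(X_1,\dots,X_k)&=(-1)^{\frac{k+1}2}\,kB_{k-1}\,\iota_k\cdots\iota_1\omega,\\
\mu_k(\beta,X_1,\dots,X_{k-1})&=(-1)^{\frac{k+1}2}\frac{12B_{k-1}}{(k-1)(k-2)}\\
&\qquad\cdot\sum_{i<j}(-1)^{i+j+1}\iota_{k-1}\cdots\widehat{\iota_j}\cdots\widehat{\iota_i}\cdots\iota_1\,\mu_3(\beta,X_i,X_j),
\end{align*}
where a hat over a contraction means omission. For $k=3$ this agrees with the previous formulae. The brackets of even arity $k\ge4$ vanish, and so does every bracket with two forms among its entries. Multilinearity and graded skew-symmetry determine all other values.
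\end{definition}

The operator $\delta$ lets us treat forms of all degrees at once. For any form $\beta\in\Vspace$,
\begin{equation}\label{eq:low}
\begin{aligned}
\mu_2(X_1,\beta)&=\tfrac12(\cL_1+\iota_1\delta)\beta,\\
\mu_3(X_1,X_2,\beta)&=-\tfrac16\big(\tfrac12(\iota_1\cL_2-\iota_2\cL_1)+\iota_{[X_1,X_2]}+\iota_1\iota_2\delta\big)\beta .
\end{aligned}
\end{equation}
In negative degrees this is the definition. For $\beta\in\Omega^{n-1}(M)$ the first line follows from $\cL_1=d\iota_1+\iota_1d$. The second follows from the first, since the cyclic sum defining $\mu_3$ equals $-\frac16\big(\iota_{[X_1,X_2]}\beta+\iota_1\mu_2(X_2,\beta)-\iota_2\mu_2(X_1,\beta)\big)$.

\section{Embedding the observables}\label{sec:embedding}

\subsection{Strategy}
The maps of Miti and Zambon make sense on all of $\Vspace$. They are $\psi_1=\mathrm{id}$ and, for $k\ge2$, the graded skew-symmetric maps of degree $1-k$
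\begin{equation}\label{eq:psi}
\psi_k(X_1+\beta_1,\dots,X_k+\beta_k)=B_{k-1}\sum_{j=1}^k(-1)^{k-j}\,\iota_1\cdots\widehat{\iota_j}\cdots\iota_k\,\beta_j .
\end{equation}
We prove one operator identity, compute the generating functions of $\psi$, $\pi$ and $\mu$, and substitute them in \eqref{eq:criterion}.

\subsection{Cartan calculus for an odd vector field}
A degree $0$ element of $R\otimes\Vspace[1]$ can be written
\[
x=X+\alpha,\qquad X=\sum_at_aZ_a,
\]
where the $Z_a$ are vector fields, the $t_a\in R$ have degree $1$, and $\alpha$ is a form with coefficients in $R$. Operators on forms act on $R\otimes\Omega(M)$ by the Koszul rule, so $d$, $\delta$ and the $\iota_{Z_a}$ anticommute with the odd elements of $R$.

If an expression $A$ depends multilinearly on vector fields $X_1,\dots,X_p$, we put
\[
\overline A=\sum_{a_1,\dots,a_p}t_{a_p}\cdots t_{a_1}\,A(Z_{a_1},\dots,Z_{a_p}).
\]
In particular we define
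\[
\iota=\overline{\iota_1},\qquad L=-\overline{\cL_1},\qquad Y=\tfrac12\overline{[X_1,X_2]},\qquad K=\tfrac12\overline{\iota_{[X_1,X_2]}} .
\]
Thus $\iota$ and $K$ are the contractions with $X$ and $Y$. The operator $\iota$ is even, and it is nilpotent because it lowers the form degree. Hence $g(\iota)$ is defined for every power series $g$.

The Cartan relations $d\iota_1+\iota_1d=\cL_1$, $\;\cL_1\iota_2-\iota_2\cL_1=\iota_{[X_1,X_2]}$ and $\iota_1\iota_2=-\iota_2\iota_1$ give
\begin{equation}\label{eq:cartan}
d\iota=\iota d+L,\qquad L\iota=\iota L+2K,\qquad K\iota=\iota K .
\end{equation}

\begin{lemma}\label{lem:key}
The operator $D=d+\frac12L+c(\iota)(\iota L-2K)$ satisfies
\[
D\,b(\iota)=b(\iota)\,d+b'(\iota)K .
\]
\end{lemma}

\begin{proof}
From \eqref{eq:cartan} we get $d\iota^p=\iota^pd+p\,\iota^{p-1}L+p(p-1)\,\iota^{p-2}K$ by induction on $p$. So every power series $h$ satisfies
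\begin{equation}\label{eq:taylor}
d\,h(\iota)=h(\iota)\,d+h'(\iota)L+h''(\iota)K .
\end{equation}
Take $h=1/b$, so that $zh=e^z-1$. Differentiating twice,
\[
zh'+h=zh+1,\qquad zh''+2h'=zh'+h .
\]
Since $1=bh$, the first equation reads $zh'=(b+z-1)h$. By \eqref{eq:bc}, this means $h'=(\frac12+zc)h$. The second equation then reads $z(h''-h')=h-2h'=-2zch$, that is, $h''=h'-2ch$. Therefore \eqref{eq:taylor} becomes
\[
d\,h(\iota)=h(\iota)\,D+h'(\iota)K .
\]
Multiply by $b(\iota)$ on the left and on the right, and use $b^2h'=-b'$.
\end{proof}

\subsection{Summing the multibrackets}
Put $\eta=\delta\alpha-\iota\omega$. If $x\in R\otimes\Aspace[1]$, then $\eta=0$. Indeed, the part of $x$ involving $\Aspace^0$ can be written $\sum t_a(Z_a+\alpha_a)$ with $d\alpha_a=-\iota_{Z_a}\omega$, and then $\delta\alpha=-\sum t_a\,d\alpha_a=\iota\omega$.

\begin{proposition}\label{prop:sums}
For $x=X+\alpha$ as above,
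\begin{align}
\widehat\psi(x)&=X+b(\iota)\alpha,\label{eq:psihat}\\
\widehat\pi(x)&=Y+d\alpha-(e^\iota-1)\omega\qquad\text{if }x\in R\otimes\Aspace[1],\label{eq:pihat}\\
\widehat\mu(x)&=Y+D\alpha-\iota\omega-(b(\iota)+\iota)\eta .\label{eq:muhat}
\end{align}
\end{proposition}

\begin{proof}
Let $T_k$ be one of $\psi_k$, $\pi_k$, $\mu_k$, with $k\ge2$; here we extend $\pi_k$ to $\Vspace$ by the same formula. It vanishes when two entries are forms. The sign in \eqref{eq:dec} is trivial when the first $k-1$ entries are vector fields. Hence the Koszul rule gives
\begin{equation}\label{eq:rule}
\bT_k(x,\dots,x)=\epsilon^k\;\overline{T_k(X_1,\dots,X_k)}+k\,\epsilon^{k-1}\;\overline{T_k(X_1,\dots,X_{k-1},\,\cdot\,)}\;\alpha,
\end{equation}
where $\epsilon=1$ for the even maps $\bpsi_k$ and $\epsilon=-1$ for the odd maps $\bpi_k$ and $\bmu_k$.

Two rules suffice to compute the bars. First, permuting $X_1,\dots,X_p$ in $A$ multiplies $\overline A$ by the sign of the permutation, because the $t_a$ anticommute. Second, $\overline{\iota_1\,A(X_2,\dots,X_p)}=\iota\,\overline A$, because each $t_a\iota_{Z_a}$ is even. For instance,
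\[
\overline{\iota_1\cdots\iota_p}=\iota^p,\qquad \overline{\iota_1\cL_2}=-\overline{\iota_2\cL_1}=-\iota L .
\]

\smallskip
\emph{The maps $\psi_k$.} Equation \eqref{eq:rule} gives $\bpsi_k(x,\dots,x)=kB_{k-1}\iota^{k-1}\alpha$ for $k\ge2$. Dividing by $k!$ and summing, we obtain \eqref{eq:psihat}.

\smallskip
\emph{The brackets $\pi_k$.} Since $\eta=0$, we have $\bpi_1(x)=d\alpha-\iota\omega$. Equation \eqref{eq:rule} gives $\bpi_2(x,x)=2Y-\iota^2\omega$, and $\bpi_k(x,\dots,x)=-\iota^k\omega$ for $k\ge3$. This proves \eqref{eq:pihat}.

\smallskip
\emph{The brackets $\mu_k$.} From \eqref{eq:low} and \eqref{eq:rule} we get
\begin{equation}\label{eq:mu12}
\bmu_1(x)=d\alpha-\iota\omega-\eta,\qquad \tfrac12\bmu_2(x,x)=Y+\tfrac12L\alpha-\tfrac12\iota\eta,
\end{equation}
as well as
\[
\overline{\mu_3(X_1,X_2,\,\cdot\,)}=\tfrac16(\iota L-2K-\iota^2\delta).
\]
Let $k\ge3$ be odd. Reversing the order of $p$ contractions produces the sign $(-1)^{p(p-1)/2}$, which is $(-1)^{(k+1)/2}$ for $p=k-3$ and the opposite for $p=k$. So Definition \ref{def:courant} reads
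\begin{align*}
\mu_k(X_1,\dots,X_k)&=-kB_{k-1}\,\iota_1\cdots\iota_k\omega,\\
\mu_k(X_1,\dots,X_{k-1},\,\cdot\,)&=\frac{6B_{k-1}}{\binom{k-1}2}\sum_{i<j}(-1)^{i+j+1}\iota_1\cdots\widehat{\iota_i}\cdots\widehat{\iota_j}\cdots\iota_{k-1}\,\mu_3(X_i,X_j,\,\cdot\,).
\end{align*}
The permutation moving $X_i,X_j$ to the last two places has sign $(-1)^{i+j+1}$. Hence the $\binom{k-1}2$ summands all have the same bar, namely $\frac16\iota^{k-3}(\iota L-2K-\iota^2\delta)$. Now \eqref{eq:rule} gives
\begin{equation}\label{eq:muk}
\frac1{k!}\bmu_k(x,\dots,x)=\frac{B_{k-1}}{(k-1)!}\,\iota^{k-3}\big((\iota L-2K)\alpha-\iota^2\eta\big).
\end{equation}
This also holds for even $k\ge4$, where both sides vanish. By \eqref{eq:bc}, the sum of \eqref{eq:muk} over $k\ge3$ is $c(\iota)\big((\iota L-2K)\alpha-\iota^2\eta\big)$. Adding \eqref{eq:mu12}, we obtain \eqref{eq:muhat}.
\end{proof}

\subsection{The $L_\infty$-embedding}

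\begin{theorem}[{Miti--Zambon \cite[\S4.5]{MZ}}]\label{thm:embedding}
Let $n\ge1$ and let $\omega$ be a closed $(n{+}1)$-form on $M$. The inclusion $\psi_1\colon\Aspace\to\Vspace$ and the maps \eqref{eq:psi} form an $L_\infty$-embedding $(\Aspace,\pi)\to L_\infty(E^n,\omega)$.

In particular, for $n$-plectic $\omega$ we obtain an $L_\infty$-embedding $L_\infty(M,\omega)\hookrightarrow L_\infty(E^n,\omega)$ with $\psi_1(f+\alpha)=v_\alpha+f+\alpha$ and, for $k\ge2$,
\[
\psi_k(f_1+\alpha_1,\dots,f_k+\alpha_k)=B_{k-1}\sum_{j=1}^k(-1)^{k-j}\iota_{v_{\alpha_1}}\cdots\widehat{\iota_{v_{\alpha_j}}}\cdots\iota_{v_{\alpha_k}}(f_j+\alpha_j).
\]
Here the $f_j$ are forms of degree at most $n-2$, and the $\alpha_j$ are $(n{-}1)$-forms with $d\alpha_j=-\iota_{v_{\alpha_j}}\omega$.
\end{theorem}

\begin{proof}
The map $\psi_1$ is injective, so it remains to check \eqref{eq:criterion}. Let $x=X+\alpha\in R\otimes\Aspace[1]$ have degree $0$, and let $s\in R$ have degree $-1$.

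By \eqref{eq:pihat}, passing from $x$ to $x+s\,\widehat\pi(x)$ replaces $X$ by $X+sY$, and hence $\iota$ by $\iota+sK$. Since $K$ commutes with $\iota$ and $s^2=0$, we have $b(\iota+sK)=b(\iota)+s\,b'(\iota)K$. Therefore
\begin{align*}
\widehat\psi\big(x+s\,\widehat\pi(x)\big)-\widehat\psi(x)
&=s\Big(Y+b'(\iota)K\alpha+b(\iota)\,d\alpha-b(\iota)(e^\iota-1)\omega\Big)\\
&=s\Big(Y+D\,b(\iota)\alpha-\iota\omega\Big)\\
&=s\,\widehat\mu\big(\widehat\psi(x)\big).
\end{align*}
The first equality uses \eqref{eq:psihat} and \eqref{eq:pihat}. The second uses Lemma \ref{lem:key} and $b(z)(e^z-1)=z$. The third is \eqref{eq:muhat} at the point $\widehat\psi(x)=X+b(\iota)\alpha$. There $\eta$ vanishes, because $b(\iota)\alpha$ and $\alpha$ have the same component of form degree $n-1$.
\end{proof}

\begin{remark}
By \eqref{eq:psihat}, the coalgebra morphism defined by $\psi$ on $\Vspace$ has an inverse with generating function $X+\alpha\mapsto X+\frac{e^\iota-1}{\iota}\alpha$. The higher components of the inverse are thus given by \eqref{eq:psi} with $1/k$ in place of $B_{k-1}$.
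\end{remark}

\section{Compatibility with gauge transformations}\label{sec:gauge}

\subsection{Twisting by an invariant form}
Let $B\in\Omega^n(M)$ and $\widetilde\omega=\omega+dB$. We mark the objects associated to $\widetilde\omega$ with a tilde. The map
\[
\tau_B(X+\beta)=X+\beta+\iota_XB
\]
is a strict isomorphism $L_\infty(E^n,\omega)\to L_\infty(E^n,\widetilde\omega)$, see \cite[Prop.~8.5]{Zambon2012}.

Let $\rho\colon\g\to\vX(M)$ be a Lie algebra action preserving $\omega$ and $B$. A \emph{homotopy comoment map} \cite{CFRZ} is an $L_\infty$-morphism $f\colon\g\to(\Aspace,\pi)$ such that $f_1$ has vector field part $\rho$. By \cite[\S7.2]{FLZ}, it induces a homotopy comoment map $f^B$ for $\widetilde\omega$, with components
\begin{equation}\label{eq:fB}
f^B_k(\xi_1,\dots,\xi_k)=f_k(\xi_1,\dots,\xi_k)+\iota_{\rho(\xi_1)}\cdots\iota_{\rho(\xi_k)}B .
\end{equation}
The last term is written $\varsigma(k+1)\,\iota_{\rho(\xi_k)}\cdots\iota_{\rho(\xi_1)}B$ in \cite{MZ}. The two results just quoted ensure that the arrows below are $L_\infty$-morphisms; the commutativity does not depend on them.

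\subsection{Commutativity}

\begin{theorem}[{Miti--Zambon \cite[\S5.3]{MZ}}]\label{thm:gauge}
In this situation $\tau_B\circ\psi\circ f=\widetilde\psi\circ f^B$. That is, we have a strictly commutative diagram
\[
\begin{tikzcd}[column sep=large,row sep=small]
&(\Aspace,\pi)\ar[r,"\psi"]&L_\infty(E^n,\omega)\ar[dd,"\tau_B"]\\
\g\ar[ru,"f"]\ar[rd,"f^B"']&&\\
&(\widetilde\Aspace,\widetilde\pi)\ar[r,"\widetilde\psi"]&L_\infty(E^n,\widetilde\omega).
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:criterion} i) and ii), it suffices to compare generating functions. Let $\xi\in(R\otimes\g[1])^0$ and write $\widehat f(\xi)=X+\alpha$, so that $X=\rho(\xi)$. By \eqref{eq:fB}, the generating function of $f^B$ takes the value $X+\alpha+(e^\iota-1)B$ at $\xi$. Formula \eqref{eq:psihat} does not involve $\omega$, so it also holds for $\widetilde\psi$. Hence the lower path sends $\xi$ to
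\[
X+b(\iota)\big(\alpha+(e^\iota-1)B\big)=X+b(\iota)\alpha+\iota B=\tau_B\big(\widehat\psi(\widehat f(\xi))\big).\qedhere
\]
\end{proof}

\end{document}
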